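\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsfonts}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ep}{\varepsilon}
\newcommand{\no}{\noindent}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\Ht}{H_{\mathrm{top}}}

\begin{document}
\title{H\'{e}non--Sibony maps with biholomorphic escaping sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $H$ and $F$ be H\'{e}non--Sibony maps of $\C^k$. Every holomorphic automorphism of $\C^k$ carrying the escaping set of $H$ onto that of $F$ is polynomial and conjugates an iterate of $H$ to an iterate of $F$. If the escaping set of $H$ is not Stein, the same holds for every biholomorphism between the two escaping sets. For $k\geq 3$, this last hypothesis is always satisfied by $H$ or by $H^{-1}$.
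\end{abstract}

\maketitle

\section{Introduction}
By a theorem of Friedland--Milnor \cite{FM}, the polynomial automorphisms of $\C^2$ with positive entropy are, up to conjugacy, the compositions of H\'{e}non maps. Their counterparts in higher dimensions were singled out by Sibony \cite{S}. A polynomial automorphism $H$ of $\C^k$ of degree at least $2$ is called {\it regular}, or a {\it H\'{e}non--Sibony map}, if the indeterminacy sets $Z_H^+$ and $Z_H^-$ of $H$ and $H^{-1}$ in $\mathbb{P}^k$ are disjoint. Besides compositions of H\'{e}non maps, examples include:

$\bullet$ the map $(x,y,z)\mapsto (y+x^2,z+y^2,x)$ of $\C^3$;

$\bullet$ the maps $(z,w)\mapsto (w,P(w)-z)$ of $\C^p\times\C^p$, where $P$ is a non-affine polynomial map which extends holomorphically to $\mathbb{P}^p$.

\no
The {\it escaping set} $I_H^+\subset \C^k$ is the open set of points whose forward orbits tend to infinity. We are concerned with the following question. {\it Can $H$ be recovered from the complex manifold $I_H^+$?} Since the iterates of $H$ all have the same escaping set, one can at best recover an iterate, up to conjugacy.

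In $\C^2$, this question was treated by Bonnot--Radu--Tanase \cite{BRT} for quadratic H\'{e}non maps. Pal \cite{P} showed that two H\'{e}non maps of the same degree with biholomorphic escaping sets differ by affine factors on the left and on the right. Bacher \cite{Ba} proved that a composition of H\'{e}non maps is determined by its Kato surface. Bera--Verma \cite{BV} and Mahima--Pal \cite{MP1}, \cite{MP2} described the holomorphic automorphisms of $\C^2$ preserving an escaping set, and Cantat--Dujardin \cite{CD1} proved that holomorphic conjugacies between compositions of H\'{e}non maps are polynomial.

The results on escaping sets rest on the B\"{o}ttcher function and on the explicit covering of $I_H^+$ found by Hubbard--Oberste-Vorth \cite{HO}. For $k\geq 3$ no such description is available in general, and the maps themselves are not classified. Here Vigny \cite{V} recently proved that two H\'{e}non--Sibony maps whose escaping sets are {\it equal} have a common iterate, extending a theorem of Lamy \cite{L}. This is the case $\Phi=\id$ of our main theorem.

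\begin{thm}\label{main}
Let $H$ and $F$ be H\'{e}non--Sibony maps of $\C^k$ and let $\Phi$ be a holomorphic automorphism of $\C^k$ with $\Phi(I_H^+)=I_F^+$. Then $\Phi$ is a polynomial automorphism, and there exist $m,n\geq 1$ such that $(\deg F)^m=(\deg H)^n$ and
\[
F^m=\Phi\circ H^n\circ \Phi^{-1}.
\]
\end{thm}

We shall see that $I_H^+$ is Stein exactly when $\dim Z_H^-=0$. In all other cases the ambient space can be forgotten, and the question has a complete answer.

\begin{thm}\label{main'}
Let $H$ and $F$ be H\'{e}non--Sibony maps of $\C^k$ and suppose that $I_H^+$ is not Stein. Then the biholomorphisms from $I_H^+$ onto $I_F^+$ are precisely the restrictions of the polynomial automorphisms of $\C^k$ which conjugate a positive iterate of $H$ to a positive iterate of $F$. In particular:
\begin{itemize}
\item $I_H^+$ and $I_F^+$ are biholomorphic if and only if $H$ and $F$ have polynomially conjugate positive iterates;
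\item $\mathrm{Aut}(I_H^+)$ is the group of polynomial automorphisms commuting with some positive iterate of $H$, and it is countable.
\end{itemize}
\end{thm}

Since $\dim Z_H^++\dim Z_H^-=k-2$, Theorem \ref{main'} applies to $H$ or to $H^{-1}$ whenever $k\geq 3$. Thus {\it in dimension at least three, every H\'{e}non--Sibony map is determined, up to iteration and polynomial conjugacy, by the complex structure of its forward or of its backward escaping set}. The description of the biholomorphisms fails in the Stein case: the escaping set of a H\'{e}non map carries a holomorphic flow which does not extend to $\C^2$ (see \cite{BV}).

Unlike in dimension two, $\Phi$ need not respect the Green's functions up to a constant factor. For instance, if $h$ is a H\'{e}non map, then $h\times \id$ preserves the escaping set of $h\times h$.

\section{Preliminaries}
\no
Let $H$ be a H\'{e}non--Sibony map of $\C^k$, with $d=\deg H$ and $\delta=\deg H^{-1}$. We drop the subscript $H$ when no confusion can arise. The letters $C$ and $c$ denote positive constants which may change from line to line. We use standard pluripotential theory freely, in particular Hartogs' lemma and the Chern--Levine--Nirenberg (CLN) inequalities for plurisubharmonic (psh) functions; see \cite{GZ}. The operator $dd^c$ is normalized so that $dd^c\log|\tau|$ is the Dirac mass in $\C$.

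\medskip
\no
{\it Green's functions}: The following facts are in \cite{S}. There are $p,q\geq 1$ with
\[
p+q=k,\qquad \dim Z^-=p-1,\qquad \dim Z^+=q-1,\qquad d^p=\delta^q .
\]
The homogeneous part $\Ht$ of degree $d$ of $H$ vanishes exactly on the cone over $Z^+$ and takes its values in the cone over $Z^-$. So $\Ht$ has rank at most $p$, and
\begin{equation}\label{minors}
\text{the minors of size $p+1$ of $DH$ have degree at most $(p+1)(d-1)-1$.}
\end{equation}
The functions $G^+=\lim d^{-n}\log^+|H^n|$ and $G^-=\lim\delta^{-n}\log^+|H^{-n}|$ are continuous and psh, and they satisfy $G^+\circ H=dG^+$ and $G^-\circ H=\delta^{-1}G^-$. The set $K^\pm=\{G^\pm=0\}$ consists of the points with bounded forward (resp.\ backward) orbit, and $I^+=\C^k\setminus K^+$. Further, $G^\pm-\log^+|x|$ is bounded above, and it is bounded outside any neighbourhood of $Z^\pm$.

Call a linear map $w:\C^k\to\C^p$ {\it admissible} if its kernel avoids $Z^-$ at infinity. A generic linear map is admissible. Fix coordinates $x=(z,w)\in\C^q\times\C^p$ such that $w$ is admissible and the kernel of $z$ avoids $Z^+$. Then
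\begin{equation}\label{size}
\begin{aligned}
\log^+|x|&=\max\{G^+,G^-\}+O(1)\\
&=\max\{\log^+|w|,G^-\}+O(1)=\max\{G^+,\log^+|z|\}+O(1).
\end{aligned}
\end{equation}
Hence on compact sets, uniformly in $n\geq 0$,
\begin{equation}\label{approx}
\log^+|H^n|=d^nG^++O(1),\qquad \log^+|w\circ H^n|=d^nG^++O(1).
\end{equation}
Let $\sigma$ be a holomorphic map into $\C^k$ and let $a=G^+\circ\sigma$. By (\ref{approx}), $(dd^ca)^{p+1}=0$ and $(dd^ca)^p$ is supported in $\{a=0\}$. If $\sigma$ is defined on a domain of $\C^p$ and $a'$ is a continuous psh function there, then
\begin{equation}\label{nondeg}
(dd^ca)^p\neq 0\ \text{ and }\ ca\leq a'\leq Ca\quad\Longrightarrow\quad (dd^ca')^p\neq 0 .
\end{equation}
Indeed, Demailly's inequality for the maximum $a'=\max\{ca,a'\}$ gives $(dd^ca')^p\geq c^p(dd^ca)^p$ on $\{a=0\}$. On each plane $\{z=\text{const}\}$, the measure $(dd^cG^+)^p$ has mass one, by (\ref{size}).

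\medskip
\no
{\it Green currents}: Put $T^-=(dd^cG^-)^q$. By Dinh--Sibony \cite[Thm.\ 5.5.4]{DS}, every positive closed $(q,q)$-current on $\mathbb{P}^k$ supported in $\overline{K^-}$ is a multiple of $T^-$. The measure $\mu=(dd^cG^+)^p\wedge T^-$ is an invariant probability measure on the compact set $K=K^+\cap K^-$, which is therefore not pluripolar. This measure is ergodic, has entropy $p\log d$, and has $p$ positive and $q$ negative Lyapunov exponents (\cite{S}, \cite{dT}, \cite{DNS}).

\medskip
\no
{\it Convexity}: For $s,t\geq 0$ and a continuous psh function $h$ on $\C^k$, put
\begin{gather*}
D(s,t)=\{G^+\leq s,\ G^-\leq t\},\qquad S_t=(dd^c\max\{G^-,t\})^q,\\
M_h(s,t)=\max_{D(s,t)}h,\qquad A_h(s,t)=\int h\,(dd^c\max\{G^+,s\})^p\wedge S_t .
\end{gather*}
The current $S_t$ is supported in $\{G^-=t\}$. Since $d^p=\delta^q$, we have
\[
A_{h\circ H^{-n}}(s,t)=A_h(d^{-n}s,\delta^nt).
\]

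\begin{lem}\label{convex}
$M_h$ and $A_h$ are convex on $[0,\infty)^2$ and non-decreasing in each variable.
\end{lem}
\begin{proof}
By (\ref{size}), the map $\Pi_n=(z\circ H^{-n},w\circ H^n)$ is proper for $n\geq1$. So the maximum and the sum of $h$ over the fibers of $\Pi_n$ are psh functions on $\C^q\times\C^p$. For such functions, the maximum and the mean over a product of centered spheres are convex and non-decreasing in the logarithms of the two radii. Take the radii $\exp(\delta^nt)$ and $\exp(d^ns)$, and let $D_n(s,t)$ be the preimage of the corresponding product of closed balls. By (\ref{size}), for $\ep>0$ and $n$ large,
\[
D(s,t)\subset D_n(s+\ep,t+\ep)\subset D(s+2\ep,t+2\ep).
\]
This proves the assertion for $M_h$. The means of the sums, divided by $d^{pn}\delta^{qn}$, converge to $A_h(s,t)$, because the potentials converge locally uniformly by (\ref{approx}).
\end{proof}

Let $A_h^w(s,t)$ be defined as $A_h(s,t)$ is, with $\log|w|$ in place of $G^+$. It is the mean of the psh function $w_*(hS_t)$ over the sphere of radius $e^s$ in $\C^p$.

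\begin{lem}\label{compare}
For each admissible $w$ there is $C_0$ such that, for all continuous psh $h\geq 0$ and all $s\geq t\geq 0$,
\begin{gather*}
A_h^w(s,t)\leq 2^pA_h(s+C_0,t),\qquad A_h(s,t)\leq 2^pA^w_h(s+C_0,t),\\
\max_{|x|\leq e^s}h\leq C_0\,A_h(s+C_0,s+C_0).
\end{gather*}
\end{lem}
\begin{proof}
Let $u_1,u_2$ be $\max\{G^+,s\}$ and $\max\{\log|w|,s\}$, in either order. On $\supp S_t$ they are proper and $|u_1-u_2|\leq C$. Put $s'=s+3C+1$ and
\[
U=\max\{u_1,\,2u_2-s'+C\},\qquad U'=2\max\{u_2,s'\}-s'+C .
\]
Then $U\leq U'$ on $\supp S_t$. Moreover, $U=u_1$ near the points of $\supp S_t$ where $u_1=s$, and $U=U'$ near those where $u_2>s'$. Integrating by parts,
\[
\int h\,(dd^cu_1)^p\wedge S_t\leq\int h\,(dd^cU)^p\wedge S_t\leq \int h\,(dd^cU')^p\wedge S_t .
\]
This gives the first two inequalities. The same argument applies to $\max\{\log|z|,s\}$ and $\max\{G^-,s\}$ on the current $(dd^c\max\{\log|w|,s\})^p$. It bounds the mean of $h$ over $\{|z|=|w|=e^s\}$ by $2^qA_h^w(s+C,s+C)$. The last inequality now follows from the first one and the Poisson formula.
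\end{proof}

We also need to know that polynomials cannot decay too fast along bounded orbits.

\begin{lem}\label{noether}
Let $f$ be a polynomial automorphism of $\C^N$, let $x$ have bounded forward orbit, and let $Q$ be a polynomial with $Q(f^n(x))\neq 0$ for some $n\geq0$. Then $\limsup|Q(f^n(x))|^{1/n}>0$.
\end{lem}
\begin{proof}
The ideal $J$ generated by the $Q_n=Q\circ f^n$, $n\geq 0$, is generated by $Q_0,\ldots,Q_l$ for some $l$. We have $f^*J\subset J$. The increasing chain $(f^{-n})^*J$ is stationary, so $f^*J=J$. Thus $Q_0,\ldots,Q_l$ are polynomial combinations of $Q_1,\ldots,Q_{l+1}$. As the orbit is bounded, the numbers $m_n=\max_{0\leq i\leq l}|Q_{n+i}(x)|$ satisfy $m_n\leq Cm_{n+1}$. By hypothesis $m_0>0$.
\end{proof}

\section{A brief idea of the proof of the main theorem}
\no
We study the automorphisms $\Phi_n=F^{m}\circ\Phi\circ H^{-n}$, where $(\deg F)^m$ is comparable to $(\deg H)^n$. Lemma \ref{convex} shows at once that $G_F^+\circ\Phi_n$ is comparable to $G_H^+$. The difficulty is to bound $G_F^-\circ\Phi_n$, since nothing is known about the growth of $\Phi$ along the unbounded set $K_H^+$.

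Suppose that the $\Phi_n$ are unbounded near a saddle point belonging to a horseshoe of large entropy. Rescaling, in the spirit of Zalcman's lemma, we obtain a $p$-dimensional transversal to $K_F^+$ which moves holomorphically without changing $G_F^+$. In Section 4 we prove that no such motion exists. Under iteration, the discs traced by the motion would shrink super-exponentially fast inside transcendental stable manifolds at infinity. The determinant method of Bombieri--Pila \cite{BP}, in a non-archimedean form close to that of Binyamini--Kato \cite{BK}, then produces polynomials which are too small to be compatible with Lemma \ref{noether}.

In Section 5 we carry out the rescaling. We then spread the resulting bound to very large balls, by a Cauchy--Schwarz argument combined with the Dinh--Sibony theorem; a similar combination is used in \cite{V}. As in \cite{CD1}, bounds on both Green's functions control the growth of a map, and so $\Phi_n$ is super-exponentially close to a polynomial of bounded degree. If the $\Phi_n$ were all distinct, they would accumulate and produce a vector field, as in Levin's work on symmetries of Julia sets \cite{Le}. This is excluded in Section 6.

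\section{Families of discs in the level sets of $G^+$}
\no
Let $\mathbb{D}$ be the unit disc and let $B$ be a ball in $\C^p$. The following theorem may be compared with the non-existence of invariant holomorphic foliations in $\C^2$, due to Cantat--Dujardin \cite{CD2}.

\begin{thm}\label{flat}
Let $\Psi:\mathbb{D}\times B\to\C^k$ be holomorphic. Suppose that $G^+(\Psi(\tau,\zeta))=a(\zeta)$ does not depend on $\tau$ and that $(dd^ca)^p\neq0$. Then $\Psi$ does not depend on $\tau$.
\end{thm}

Shrinking the domain, we assume that $\Psi$ is holomorphic near its closure. Put
\[
\Psi_n=H^n\circ\Psi,\qquad w_n=w\circ\Psi_n,\qquad j_n=|\det\partial_\zeta w_n|\,e^{-pd^na}.
\]
For $0<s<1$, let $\chi$ be a smooth convex function which is constant on $(-\infty,s]$ and equals the identity on $[2s,\infty)$. We fix $s$ so small that $\nu=(dd^c\chi(a))^p$ is a non-zero measure on $B$. It is supported in $\{a\geq s\}$.

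The smooth forms $\Omega_n=(dd^c\chi(d^{-n}\log|w_n|))^p$ define measures $\nu_n=\Omega_n\wedge i\,d\tau\wedge d\bar\tau$ on $\mathbb{D}\times B$. These converge to $\nu_\infty=\nu\wedge i\,d\tau\wedge d\bar\tau$. More precisely, let $\theta\geq0$ be a test function on $\mathbb{D}\times B$. For every psh $u$ with $|u|\leq1$,
\begin{equation}\label{speed}
\Big|\int\theta u\,d\nu_m-\int\theta u\,d\nu_n\Big|\leq Cd^{-n},\qquad n\leq m\leq\infty .
\end{equation}
Indeed, the potentials differ by $O(d^{-n})$ by (\ref{approx}), and $\theta u$ is a difference of uniformly bounded psh functions. So (\ref{speed}) follows from an integration by parts and CLN.

\medskip
\no
{\it Contraction along the discs}:

\begin{lem}\label{contract}
There exist $\ep>0$ and $\tau_0$ with $|\tau_0|\leq1/2$ such that, for $\nu$-almost every $\zeta$, we have $d^{-n}\log j_n(\tau_0,\zeta)\to0$ and, for all large $n$,
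\[
\sup_{|\tau|\leq 1/2}|\Psi_n(\tau,\zeta)-\Psi_n(\tau_0,\zeta)|\leq e^{d^n(a(\zeta)-\ep/2)} .
\]
\end{lem}
\begin{proof}
By (\ref{minors}), (\ref{approx}) and the chain rule, for $n\geq 1$,
\begin{equation}\label{deriv}
|D\Psi_n|\leq C^ne^{d^na},\qquad |{\textstyle\bigwedge^{p+1}}D\Psi_n|\leq C^ne^{((p+1)d^n-d^{n-1})a}.
\end{equation}
Thus $\ell_n=\min\{1,-d^{-n}\log j_n\}$ satisfies $\ell_n\geq-Cnd^{-n}$. It is the difference of the uniformly bounded psh functions $pa$ and $\max\{pa-1,d^{-n}\log|\det\partial_\zeta w_n|\}$. The form $\Omega_n$ is the pull-back by $w_n$ of a form of top degree on $\C^p$ with density $O(|w|^{-2p})$. So $\nu_n$ has density at most $Cj_n^2$. As $j^2\log(1/j)$ is bounded above, we get $\int\theta\ell_n\,d\nu_n\leq Cd^{-n}$. By (\ref{speed}) and Markov's inequality, for each $0<\ep<1$,
\begin{equation}\label{bad}
(\theta\nu_m)\{j_n<e^{-\ep d^n}\}\leq C_\ep\, nd^{-n},\qquad n\leq m\leq\infty .
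\end{equation}
By the Borel--Cantelli lemma, $d^{-n}\log j_n\to0$ almost everywhere for $\nu_\infty$. Fubini's theorem provides $\tau_0$.

Where $j_n\neq0$, write
\[
\partial_\tau\Psi_n=(\partial_\zeta\Psi_n)Z_n+E_n,\qquad Z_n\in\C^p,\quad w(E_n)=0 .
\]
The coordinates of $E_n\det\partial_\zeta w_n$ are, up to sign, minors of size $p+1$ of $D\Psi_n$ or zero. Also $(\partial_\zeta w_{n+1})(Z_{n+1}-Z_n)=w(DH(\Psi_n)E_n)$. Hence (\ref{deriv}) gives
\begin{equation}\label{EZ}
|E_n|\leq C^nj_n^{-1}e^{(d^n-d^{n-1})a},\qquad |Z_{n+1}-Z_n|\leq C^n(j_nj_{n+1})^{-1}e^{-d^{n-1}a}.
\end{equation}
Take $\ep=s/(8d^2)$ and $\eta_n=e^{-2\ep d^n}$. Let $n$ be large and $m\geq n$. Then $a\geq s/2$ on $\supp\nu_m$. By (\ref{EZ}), we have $|Z_m-Z_n|\leq\eta_n$ at the points of this support where $j_i\geq e^{-\ep d^i}$ for $n\leq i\leq m$.

Since $dw_m=(\partial_\zeta w_m)(d\zeta+Z_m\,d\tau)$, we have
\[
|Z_m|^2\nu_m\leq C\,\Omega_m\wedge dd^c|\zeta|^2 .
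\]
The right hand side converges weakly to $C(dd^c\chi(a))^p\wedge dd^c|\zeta|^2$. This limit is zero, because $a$ does not depend on $\tau$. So $(\theta\nu_m)\{|Z_m|>\eta_n\}\to0$ as $m\to\infty$. The set $O_n=\{j_n\neq0,\ |Z_n|>2\eta_n\}$ is open, and (\ref{bad}) yields
\[
(\theta\nu_\infty)(O_n)\leq\liminf_{m\to\infty}(\theta\nu_m)(O_n)\leq C\sum_{i\geq n}id^{-i}.
\]
This is summable in $n$. Therefore $\nu_\infty$-almost everywhere, for large $n$, we have $|Z_n|\leq2\eta_n$, and then $|\partial_\tau\Psi_n|\leq e^{d^n(a-\ep)}$ by (\ref{EZ}).

For fixed $\zeta$, the functions $d^{-n}\log|\partial_\tau\Psi_n|$ are subharmonic in $\tau$ and uniformly bounded above. For $\nu$-almost every $\zeta$ their upper limit is at most $a(\zeta)-\ep$ almost everywhere. By the sub-mean value inequality they are eventually at most $a(\zeta)-\ep/2$ on $\{|\tau|\leq 1/2\}$.
\end{proof}

\no
{\it Interpolation determinants}: Let $\K\supset\C$ be a field with a non-archimedean absolute value which is trivial on $\C$, and give $\K^k$ the maximum norm. Since $Z^+\cap Z^-=\emptyset$, reduction to the residue field shows that
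\begin{equation}\label{dich}
|\xi|>1\quad\Longrightarrow\quad |H(\xi)|=|\xi|^d\ \text{ or }\ |H^{-1}(\xi)|=|\xi|^\delta .
\end{equation}
In particular, if $|H(\xi)|>|\xi|>1$, then the first alternative holds at $H^i(\xi)$ for all $i\geq1$. The symmetric statement holds for $H^{-1}$.

For $\Sigma\subset\K^k$, consider the matrix of values of the monomials of degree at most $N$ at the points of $\Sigma$. Let $h(N)$ be its rank and let $\Delta_N$ be any of its minors of size $h(N)$.

\begin{lem}\label{det}
Let $\K$ be complete and algebraically closed, and let $0<\vartheta<1<R$. Let $x\in\K^k$, let $V$ be a $k\times p$ matrix with entries of absolute value at most $R$, and let $\Sigma\subset\K^k$ be infinite. Suppose that for all $i\geq0$ and $\xi\in\Sigma$,
\[
|H^i(x)|=R^{d^i},\quad |\det(D(w\circ H^i)(x)V)|=R^{pd^i},\quad |H^i(\xi)-H^i(x)|\leq(\vartheta R)^{d^i}.
\]
Then $\log|\Delta_N|/(Nh(N))\to-\infty$ as $N\to\infty$.
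\end{lem}
\begin{proof}
Let $\mathcal{O}$ be the valuation ring. Choose $\lambda\in\K$ with $|\lambda|=R$, and choose $\rho\in|\K|$ with $\vartheta<\rho<1$. We use Noether normalization in the following form \cite[\S2.2]{Bo}. If $X$ is a closed analytic subset of dimension $e$ of the ball $\{|y|\leq\rho\}$, there is an analytic map $\varphi$ from this ball to the closed unit polydisc of $\K^e$, with $\varphi(0)=0$, whose restriction to $X$ is finite and surjective. Such a map is $\rho^{-1}$-Lipschitz. As the residue field is infinite, it follows that an infinite $X$ cannot be covered by finitely many balls of radius less than $\rho$.

\medskip
\no
{\it Step 1: The stable manifold.} The polynomial maps
\[
P_i(y)=\lambda^{-d^i}\big(H^i(x+\lambda y)-H^i(x)\big)
\]
have coefficients in $\mathcal{O}$ and fix $0$, and $P_{i+1}$ is obtained by composing $P_i$ with another such map. Write $\|\cdot\|$ for the supremum of the absolute values of the coefficients of a power series. By (\ref{minors}), for $i\geq1$ the minors of size $p+1$ of $DP_i$ have norm at most $R^{-d^{i-1}}$.

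The $z$-axes and the columns of $V/\lambda$ form a basis of $\mathcal{O}^k$. In the corresponding coordinates $(y',y'')\in\K^q\times\K^p$, the matrix $\partial_{y''}(w\circ P_i)(0)$ is invertible over $\mathcal{O}$. By the formal implicit function theorem,
\[
w\circ P_i=U_i\cdot(y''-\omega_i(y')),
\]
where $U_i\in GL_p(\mathcal{O}[[y]])$, $\omega_i\in\mathcal{O}[[y']]^p$ and $\omega_i(0)=0$. A first derivative of $P_i(y',\omega_i(y'))$ has zero $w$-component. Taking its exterior product with the columns of $\partial_{y''}P_i$, we see that its norm is at most $R^{-d^{i-1}}$. Non-zero integers have absolute value one, so
\[
\|P_i(y',\omega_i(y'))\|\leq R^{-d^{i-1}} .
\]
The same bound then holds for $P_{i+1}(y',\omega_i(y'))$, hence for $\omega_{i+1}-\omega_i$. Thus $\omega_i$ converges to some $\omega\in\mathcal{O}[[y']]^p$, and
\[
W:=\{|y|<1: P_i(y)\to0\}=\{|y|<1: y''=\omega(y')\}.
\]
Moreover $|P_1|\leq1/R$ on $W$. The set $(\Sigma-x)/\lambda$ lies in $W\cap\{|y|\leq\vartheta\}$. The same construction applies to $H^j(x)$, $DH^j(x)V$ and $\lambda^{d^j}$. It gives a manifold $W_j$ with $P_j(W)\subset W_j$.

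\medskip
\no
{\it Step 2: An algebraic curve $\Gamma\subset\K^k$ contains only finitely many points $x+\lambda y$ with $y\in W$ and $|y|\leq\rho$.}

We first show that
\[
\Gamma_R=\{\xi\in\Gamma:|H^i(\xi)|=R^{d^i}\text{ for all large }i\}
\]
is bounded. Let $m_n\geq1$ be the order of the pole of $H^n$ along a branch of $\Gamma$ at infinity. By (\ref{dich}), applied over the field of Laurent series, $m_{n+1}=dm_n$ or $m_{n-1}=\delta m_n$. The second alternative cannot hold for all $n\geq0$, and the first one persists. So for some $n$ the curve $H^n(\Gamma)$ avoids $Z^+$ at infinity. By the Nullstellensatz, $|H(\xi)|\geq c|\xi|^d>|\xi|$ for all large $\xi\in H^n(\Gamma)$. For these points $|H^{i+1}(\xi)|=|H(\xi)|^{d^i}$. Thus $H^n(\Gamma_R)$ is bounded, and so is $\Gamma_R$.

Suppose that the assertion of Step 2 fails. Then for every $j$ the analytic set
\[
X_j=\{y\in W_j:\ |y|\leq\rho,\ \ \xi:=H^j(x)+\lambda^{d^j}y\in H^j(\Gamma)\}
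\]
is infinite. For $y\in X_j$ we have $H^{-j}(\xi)\in\Gamma_R$. If the second alternative of (\ref{dich}) held at $\xi'=H^{-1}(\xi)$, we would get $|H^{-j}(\xi)|\geq R^{\delta^{j-1}}$. For large $j$ this is impossible, so $|\xi'|=R^{d^{j-1}}$.

The point $u=\Ht(\lambda^{-d^{j-1}}\xi')\in\mathcal{O}^k$ lies on the cone over $Z^-$, within $R^{-d^{j-1}}$ of $\lambda^{-d^j}\xi$. By the bound on $P_1$ in Step 1, applied to $W_j$, the point $\Ht(u)$ lies within $R^{-d^{j-1}}$ of a point depending only on $j$. The map $\Ht$ is finite on this cone, since it vanishes there only at $0$. So each coordinate of $u$ is a root of a monic polynomial of a fixed degree $l$, whose coefficients are complex polynomials in $\Ht(u)$. It follows that $X_j$ is covered by finitely many balls of radius $R^{-d^{j-1}/l}$. For large $j$ this is less than $\rho$, a contradiction.

\medskip
\no
{\it Step 3: The estimate.} Let $Y$ be the Zariski closure of $\Sigma$ and let $r=\dim Y$, so that $h(N)\geq cN^r$. The analytic set
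\[
X=\{y\in W:|y|\leq\rho,\ x+\lambda y\in Y\}
\]
is infinite, so its dimension $e$ is positive. If $e=r$, then $x+\lambda X$ contains a neighbourhood in $Y$ of a smooth point, hence infinitely many points of an algebraic curve. By Step 2, therefore, $e<r$.

Let $\varphi$ be a Noether normalization of $X$, and let $g_1,\ldots,g_l$ generate the affinoid algebra of $X$ as a module over the Tate algebra $\K\langle\varphi\rangle$. By the open mapping theorem, each monomial of degree at most $N$ in $x+\lambda y$ can be written on $X$ as a convergent series
\[
\sum_{i,\beta}c_{i,\beta}\,g_i\varphi^\beta,\qquad |c_{i,\beta}|\leq CR^N .
\]
At the points coming from $\Sigma$ we have $|\varphi|\leq\vartheta/\rho$. Put $h=h(N)$ and expand $\Delta_N$ by multilinearity. A non-zero term involves $h$ distinct pairs $(i,\beta)$. For large $N$ the sum of the corresponding $|\beta|$ is at least $ch^{1+1/e}$. Hence
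\[
|\Delta_N|\leq(CR^N)^h(\vartheta/\rho)^{ch^{1+1/e}} .
\]
The lemma follows, since $h^{1/e}/N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{flat}]
Suppose that $\Psi$ depends on $\tau$. Starting with $\tau_0$ from Lemma \ref{contract}, choose $\tau_0,\tau_1,\ldots$ of modulus at most $1/2$ such that the maps $\Psi(\tau_i,\cdot)$ are pairwise distinct. For a polynomial $Q$ with integer coefficients in the coordinates of finitely many of the points $x_0,x_1,\ldots\in\C^k$, put
\[
Q_n(\zeta)=Q(\Psi_n(\tau_0,\zeta),\Psi_n(\tau_1,\zeta),\ldots).
\]
As $(dd^ca)^p\neq0$, there is a non-pluripolar compact set $E\subset B\cap\{a=0\}$. On $E$, the functions $Q_n$ are bounded independently of $n$.

Enumerate the polynomials $Q$. Proceeding in order, {\it discard} $Q$ if its product $Q'$ with all previously kept polynomials satisfies $Q'_n\equiv0$ for every $n\geq0$. Otherwise {\it keep} it. Let $Q^{(j)}$ be the product of the kept polynomials among the first $j$. Apply Lemma \ref{noether} to $H\times\cdots\times H$, at a suitable point of $E$. It gives arbitrarily large $n_j$ with
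\[
\max_E|Q^{(j)}_{n_j}|\geq\exp(-d^{n_j}/j).
\]
If the $n_j$ grow fast enough, then $d^{-n_j}\log\max_E|Q_{n_j}|\to0$ for every kept $Q$. For every discarded $Q$ we have $Q_{n_j}\equiv0$ for large $j$, since $B$ is connected.

After passing to a subsequence, for each kept $Q$ the functions $d^{-n_j}\log|Q_{n_j}|$ converge in $L^1_{\rm loc}(B)$ to a psh function $u_Q$, and
\begin{equation}\label{liouville}
u_Q\leq C\deg Q,\qquad \max_Eu_Q\geq0 .
\end{equation}
We may also assume convergence $\nu$-almost everywhere. Indeed, if uniformly bounded psh functions $u_j$ converge to $u$ in $L^1_{\rm loc}$, then (\ref{speed}), applied to $u_j$, $u$ and $\max\{u_j,u\}$, shows that they converge in $L^1_{\rm loc}(\nu)$. One applies this to truncations and extracts diagonally.

Fix $\zeta$ with $a(\zeta)\geq s$ at which Lemma \ref{contract} and all these convergences hold, with finite limits. This is the case for $\nu$-almost every $\zeta$. Fix a non-principal ultrafilter $\mathcal{U}$. On the ring of complex sequences with $\log^+|c_j|=O(d^{n_j})$, put
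\[
|(c_j)|=\lim_{\mathcal{U}}|c_j|^{1/d^{n_j}}.
\]
The quotient by the elements of absolute value zero is a non-archimedean field, in which $\C$ is trivially valued (this is Robinson's construction). Let $\K$ be the completion of its algebraic closure. Put
\[
x_i=(\Psi_{n_j}(\tau_i,\zeta))_j\in\K^k,\qquad V=(\partial_\zeta\Psi_{n_j}(\tau_0,\zeta))_j .
\]
Then $\log|Q(x_0,x_1,\ldots)|$ equals $u_Q(\zeta)$ if $Q$ is kept, and $-\infty$ if $Q$ is discarded. For $i\neq l$ and every $n$, the maps $\Psi_n(\tau_i,\cdot)$ and $\Psi_n(\tau_l,\cdot)$ are distinct. So some coordinate of $x_i-x_l$ is kept, and $\Sigma=\{x_0,x_1,\ldots\}$ is infinite.

By (\ref{approx}), (\ref{deriv}) and Lemma \ref{contract}, Lemma \ref{det} applies with $x=x_0$, $R=e^{a(\zeta)}$ and $\vartheta=e^{-\ep/2}$. The rank $h(N)$ is the largest size of a kept minor, so it does not depend on $\zeta$. Choose a kept minor $\Delta_N$ of that size. Its degree is at most $Nh(N)$. By Lemma \ref{det}, the functions $u_{\Delta_N}/(Nh(N))$ tend to $-\infty$ almost everywhere for $\nu$. But by (\ref{liouville}) they are bounded in $L^1_{\rm loc}(B)$, hence in $L^1_{\rm loc}(\nu)$ by CLN. This contradicts Fatou's lemma.
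\end{proof}

\section{Relation between $G_H^\pm$ and $G_F^\pm$}
\no
Let $H$, $F$ and $\Phi$ be as in Theorem \ref{main}. The symbols $d,\delta,p,q,M,A$ refer to $H$, and $d_F,\delta_F,p_F$ refer to $F$. Put
\[
m(n)=\lfloor n\log d/\log d_F\rfloor,\qquad \Phi_n=F^{m(n)}\circ\Phi\circ H^{-n}.
\]
The aim of this section is the following estimate.

\begin{prop}\label{growth}
For each $C_1>0$ there is $C$ such that, if $n\geq0$ and $|m-m(n)|\leq C_1$, then
\[
\log^+|F^m\circ\Phi\circ H^{-n}(x)|\leq C(1+\log^+|x|)\quad\text{whenever }\log|x|\leq d^n/C .
\]
\end{prop}

Composing with a bounded number of the maps $F^{\pm1}$ and $H^{-1}$ only changes $C$. So it suffices to treat $\Phi_n$, and we are free to replace $H$ by an iterate.

\medskip
\no
{\it The forward Green's functions}: Let $u=G_F^+\circ\Phi$. Then $M_u(0,t)=0$ for all $t$. By Lemma \ref{convex}, $M_u(s,t)\leq(s/S)M_u(S,0)$ for $s<S$. Thus $u\leq CG_H^+$ on each sublevel set of $G_H^+$. The same argument applies to $\Phi^{-1}$. Hence for each $S$ there are $c,C>0$ such that, for all $n\geq0$,
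\begin{equation}\label{forward}
c\,G_H^+\leq G_F^+\circ\Phi_n\leq C\,G_H^+\quad\text{on }\{G_H^+\leq Sd^n\}.
\end{equation}
By (\ref{nondeg}), $(dd^cu)^p\neq0$ on the plane $\{z=0\}$. So $p\leq p_F$, and by symmetry $p=p_F$. In particular, $\delta_F^{m(n)}$ is comparable to $\delta^n$.

\medskip
\no
{\it A horseshoe}: We write $B_r$ for the ball of radius $r$ centered at $0$, in $\C^q$ or in $\C^p$. By Katok's theorem (\cite{K}, \cite[Thm.\ 3.3]{ACW}) applied to $\mu$, there is a hyperbolic basic set with unstable dimension $p$ and entropy as close to $p\log d$ as we like. Passing to an iterate, we take it to be mixing and to contain a fixed point $x_0$. Choose a small holomorphic chart $(\tau,\zeta)\in B_4\times B_4\subset\C^q\times\C^p$ centered at $x_0$, in which the local stable and unstable manifolds are $\{\zeta=0\}$ and $\{\tau=0\}$.

The number of points of period $N$ of the basic set in a given neighbourhood of $x_0$ grows at the exponential rate given by the entropy. For large $N$, the graph transform along each of these periodic orbits gives a branch of $H^N$ crossing the chart. Distinct periodic points give disjoint branches, by expansivity. After replacing $H$ by $H^N$, we therefore have a finite alphabet $\mathcal{A}$ with
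\[
\#\mathcal{A}\geq\max\{d^{p-1/2},\delta^{q-1/2}\},
\]
and holomorphic maps $X_\alpha,Y_\alpha:B_4\times B_4\to B_{1/10}$, for $\alpha\in\mathcal{A}$, such that
\begin{equation}\label{cross}
\Theta_\alpha(\tau,\zeta):=(\tau,X_\alpha(\tau,\zeta))\quad\text{satisfies}\quad H^{|\alpha|}\circ\Theta_\alpha(\tau,\zeta)=(Y_\alpha(\tau,\zeta),\zeta).
\end{equation}
Here $|\alpha|=1$. The images of the $\Theta_\alpha$, which we call {\it tubes}, are disjoint. The letter $o$ corresponding to $x_0$ satisfies $Y_o(0,\zeta)=0$ and $X_o(\tau,0)=0$.

These maps extend to words $\alpha$ of any length $|\alpha|\geq1$, preserving (\ref{cross}). Namely, $\Theta_{\alpha\beta}(\tau,\zeta)=\Theta_\alpha(\tau,\zeta')$, where $\zeta'$ is the unique solution of
\[
\zeta'=X_\beta(Y_\alpha(\tau,\zeta'),\zeta).
\]
For the empty word, $\Theta$ is the identity. Tubes of distinct words of equal length are disjoint. By the Cauchy estimates and induction,
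\begin{equation}\label{thin}
|\partial_\tau Y_\alpha|\leq2^{-|\alpha|}\quad\text{and}\quad|\partial_\tau\zeta'|\leq2^{-|\alpha|}\quad\text{on }B_3\times B_3 .
\end{equation}
A {\it horizontal graph} is a map $\sigma(\zeta)=(Y(\zeta),\zeta)$ with $Y:B_4\to\overline{B_{1/10}}$ holomorphic. For a word $\beta$, let $\iota_\beta(\zeta)\in B_{1/10}$ be the solution of $\zeta'=X_\beta(Y(\zeta'),\zeta)$. Then $H^{|\beta|}\circ\sigma\circ\iota_\beta$ is again a horizontal graph.

\begin{lem}\label{thick}
Let $\sigma$ be a horizontal graph.
\begin{itemize}
\item[(a)] We have $(dd^c(G_H^+\circ\sigma))^p\neq0$ on $B_1$. Further, $x_0\in\supp T^-$.
\item[(b)] There are $c>0$ and $N_0$, independent of $\sigma$, with the following property. If $N\geq N_0$, and $h:B_4\to[-1,0]$ is psh and equals $-1$ on $\iota_\beta(B_1)$ for all $|\beta|=N$, then $h\leq-c$ on $B_2$.
\end{itemize}
\end{lem}
\begin{proof}
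Let $a_l=\frac12d^{-l}\log(1+|H^l\circ\sigma|^2)$, so that $a_l=G_H^+\circ\sigma+O(d^{-l})$. For $|\beta|=l$, the maps $\iota_\beta$ are injective with disjoint images, and
\[
\iota_\beta^*\,dd^ca_l\geq cd^{-l}dd^c|\zeta|^2\quad\text{on }B_1 .
\]

(a) It follows that $(dd^ca_l)^p$ has mass at least $cd^{-l/2}$ on $B_{1/10}$. If $(dd^c(G_H^+\circ\sigma))^p$ vanished on $B_1$, this mass would be $O(d^{-l})$ by CLN. The same argument for $H^{-1}$ shows that $(dd^cG_H^-)^q\neq0$ on $\{\zeta=0\}$. By continuity of slices, $\{\zeta=0\}$ meets $\supp T^-$. This support is closed and invariant, so it contains $x_0$.

(b) Let $m_\beta$ be the mean of $h\circ\iota_\beta$ over $B_1$, and let $e_\beta=\int_{B_1}|\nabla(h\circ\iota_\beta)|^2$. By CLN,
\[
\sum_{|\beta|=l}e_\beta\leq Cd^{(p-1)l}\int_{B_1}dh\wedge d^ch\wedge(dd^ca_l)^{p-1}\leq Cd^{(p-1)l}.
\]
So the average of the $e_\beta$ is at most $Cd^{-l/2}$. For a letter $\alpha$ we have $\iota_{\beta\alpha}=\iota_\beta\circ\iota'$, where $\iota':B_1\to B_1$ is the map attached to $\alpha$ and to another horizontal graph. The inverse of $\iota'$ has uniformly bounded derivative. By the Poincar\'{e} inequality, $|m_{\beta\alpha}-m_\beta|\leq Ce_\beta^{1/2}$.

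Hence the averages $\bar m_l$ of the $m_\beta$ over $|\beta|=l$ satisfy $|\bar m_{l+1}-\bar m_l|\leq Cd^{-l/4}$. As $\bar m_N=-1$, we get $\bar m_{N_0}\leq-1/2$ for a fixed large $N_0$. Therefore $\int_{B_1}|h|\geq c$, with $c$ independent of $N$. Finally, non-positive psh functions on $B_4$ whose suprema on $B_2$ tend to $0$ converge to $0$ in $L^1_{\rm loc}$. This gives (b).
\end{proof}

\no
{\it The backward Green's function near $x_0$}: Let $v$ be a positive multiple of $G_F^-\circ\Phi$ such that $v<1$ on the chart. Put
\[
v_n=\delta^{-n}v\circ H^{-n}=\kappa_n\,G_F^-\circ\Phi_n .
\]
The constants $\kappa_n$ are bounded away from $0$ and $\infty$. Note that $v_n<1$ on $\{\tau=0\}$.

\begin{lem}\label{local}
The functions $v_n$, $n\geq 0$, are uniformly bounded near $x_0$.
\end{lem}
\begin{proof}
Fix integers $n,b\geq0$. For a word $\alpha$ and $\zeta\in B_4$, let $e^{-\rho_\alpha(\zeta)}$ be the largest $r\leq1$ such that $v_n\circ\Theta_\alpha<\delta^b$ on $B_r\times\{\zeta\}$. The open set $\{v_n\circ\Theta_\alpha<\delta^b\}\cap (B_1\times B_4)$ is pseudoconvex and contains $\{0\}\times B_4$. So $\rho_\alpha$ is psh. Put
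\[
R_l(b)=\max_{|\alpha|=l}\ \sup_{B_2}\rho_\alpha,\qquad R_\infty(b)=\lim_{l\to\infty}R_l(b),\qquad L_n=R_0(0).
\]
The numbers $R_l(b)$ depend on $n$, and they are non-increasing in $l$ and in $b$. It is enough to show that $L_n$ is bounded.

The points lying in tubes of every length form a union $\mathcal{E}$ of graphs $\zeta=X_\omega(\tau)$, indexed by infinite words $\omega$. If $R_\infty(b)>0$, then by compactness $e^{-R_\infty(b)}$ is the least value of $|\tau|$ on $\mathcal{E}\cap\{v_n\geq\delta^b\}$.

\medskip
\no
{\it Step 1: There are $C$ and $\vartheta<1$, independent of $n$ and $b$, with}
\begin{equation}\label{decay}
R_l(b)-R_\infty(b)\leq CL_n\vartheta^l .
\end{equation}
Fix $N\geq N_0$ with $cN\geq2$, where $c$ is as in Lemma \ref{thick}(b). Let $|\alpha|=l\geq1$. Then $\rho_\alpha\leq R_{l-1}$ on all of $B_4$. Consider the graph $\sigma(\zeta)=(Y_\alpha(0,\zeta),\zeta)$. Let $|\beta|=N$, $\zeta\in\iota_\beta(B_1)$ and $|\tau|<1$. By (\ref{thin}), the point $H^l\circ\Theta_\alpha(\tau,\zeta)$ is within $2^{-l}$ of $\sigma(\zeta)\in\Theta_\beta(B_{1/10}\times B_1)$. For $l$ larger than a constant, it therefore lies in $\Theta_\beta(B_1\times B_2)$. This means that $\Theta_\alpha(\tau,\zeta)\in\Theta_{\alpha\beta}(\{\tau\}\times B_2)$. So $\rho_\alpha\leq R_{l+N}$ on $\iota_\beta(B_1)$.

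If $R_{l-1}>R_{l+N}$, apply Lemma \ref{thick}(b) to $\max\{-1,(\rho_\alpha-R_{l-1})/(R_{l-1}-R_{l+N})\}$. In all cases we get
\[
R_{l-1}-R_l\geq c\,(R_{l-1}-R_{l+N}).
\]
Put $D_j=R_j-R_\infty$ and sum over $l>j$. This gives $D_j\geq c(D_j+\cdots+D_{j+N})\geq2D_{j+N}$, which proves (\ref{decay}).

\medskip
\no
{\it Step 2: Choice of a scale.} The map $H^{-1}$ is Lipschitz near $\{0\}\times\overline{B_2}$ and preserves $\{\tau=0\}$. So for $r\leq 1$, the map $H^{-l}$ sends $B_{c^lr}\times B_2$ into $\Theta_{o\cdots o}(B_r\times B_2)$, where the word has length $l$. Thus
\begin{equation}\label{rec}
L_{n+l}\leq R_l(l)+Cl,
\end{equation}
with $R_l$ computed for $v_n$. As $L_0=0$, this gives $L_n\leq Cn$.

Suppose that $(L_n)$ is unbounded. Choose $n'$ such that $L=L_{n'}=\max_{i\leq n'}L_i$ is large. Put $l=\lfloor\sqrt L\rfloor\leq n'$ and $n=n'-l$. By (\ref{decay}) and (\ref{rec}), $R_\infty(l)\geq L/2$. Let $\gamma_b=R_\infty(b)-R_\infty(b+1)$. Since $R_\infty(b)=0$ for large $b$ and $\sum b^{-2}$ converges, there is $b_0\geq l$ with $R_\infty(b_0)\geq L/4$ and $\gamma_{b_0}\geq b_0^{-2}$.

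Starting from $b=b_0$, replace $b$ by $b-1$ as long as $\gamma_b<1/3$ and $\gamma_{b-1}>2\gamma_b$. This stops after at most $2\log_2b_0$ steps. With $\gamma=\min\{\gamma_b,1/3\}$ and $r=e^{-R_\infty(b)}$, we then have
\[
L_n\leq L\leq16b^2,\qquad \gamma\geq(2b)^{-2},\qquad r\leq e^{-L/4},
\]
and either $\gamma=1/3$ or $\gamma_{b-1}\leq2\gamma$. For large $L$, (\ref{decay}) gives
\begin{equation}\label{room}
R_b(b+1)\leq R_\infty(b)-\gamma/2 .
\end{equation}
Choose a point $(\tau_*,X_\omega(\tau_*))\in\mathcal{E}$ with $|\tau_*|=r$ at which $v_n\geq\delta^b$. At the point of the same graph lying over $(1-3\gamma)\tau_*$, we have $v_n<\delta^{b-1}$. Indeed, either $1-3\gamma=0$, or $(1-3\gamma)r<e^{-R_\infty(b-1)}$.

\medskip
\no
{\it Step 3: Passage to the limit.} Let $\alpha$ consist of the first $b$ letters of $\omega$. For $|\lambda|<1/r$ and $\zeta\in B_2$, put
\[
\Psi_L(\lambda,\zeta)=\Phi_{n+b}\circ H^b\circ\Theta_\alpha((1+\gamma\lambda)\tau_*,\zeta).
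\]
The points $H^b\circ\Theta_\alpha(\tau,\zeta)$ lie in the chart. So $G_F^+\circ\Psi_L$ is uniformly bounded, by (\ref{forward}). On the disc $\mathbb{D}'=\{|\lambda+3|<7/2\}$ we have $|1+\gamma\lambda|<e^{\gamma/2}$. By (\ref{room}), $\kappa_{n+b}\,G_F^-\circ\Psi_L<\delta$ on $\mathbb{D}'\times B_2$. By (\ref{size}) for $F$, the maps $\Psi_L$ are uniformly bounded there.

Let $L\to\infty$ along a subsequence such that $\Psi_L$ converges to a map $\Psi$ on $\mathbb{D}'\times B_2$, the graphs of $Y_\alpha(0,\cdot)$ converge to a horizontal graph $\sigma$, and $\kappa_{n+b}\to\kappa$. As $r\to0$, we may also assume that $G_F^+\circ\Psi_L$ converges in $L^1_{\rm loc}$ to a bounded psh function on $\C\times B_2$. Such a function does not depend on $\lambda$. Thus $G_F^+\circ\Psi=a(\zeta)$. By (\ref{forward}) and (\ref{thin}), $a$ is comparable to $G_H^+\circ\sigma$. So $(dd^ca)^p\neq0$, by Lemma \ref{thick}(a) and (\ref{nondeg}).

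The two points chosen in Step 2 correspond to parameters $(0,\zeta_1)$ and $(-3,\zeta_2)$, where $|\zeta_i|\leq1/10$ and $|\zeta_1-\zeta_2|\leq2^{-b}$ by (\ref{thin}). In the limit we find $\zeta$ with
\[
\kappa\,G_F^-(\Psi(0,\zeta))\geq1,\qquad \kappa\,G_F^-(\Psi(-3,\zeta))\leq1/\delta .
\]
So $\Psi$ depends on $\lambda$. This contradicts Theorem \ref{flat} for $F$.
\end{proof}

\no
{\it The backward Green's function on large balls}:

\begin{lem}\label{global}
We have $A_{v^2}(0,t)\leq C(1+t^2)$ for all $t\geq0$.
\end{lem}
\begin{proof}
Write $A=A_{v^2}$ and $g(t)=A(0,t)$, and suppose that the assertion fails. Then there are $t_i\to\infty$ with $g(t_i)/t_i^2\to\infty$ and
\begin{equation}\label{borel}
g\big(t_i+t_i/\log^2g(t_i)\big)\leq2g(t_i).
\end{equation}
This is Borel's growth argument. Start at a point where $g(t)/t^2$ is large, and replace $t$ by $t+t/\log^2g(t)$ as long as (\ref{borel}) fails. Each step at least doubles $g$, so $t$ stays below twice its initial value, and the process must stop.

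Choose integers $n_i$ with $\delta^{2n_i}$ comparable to $t_i\,g(t_i)^{1/2}$. Put
\[
t_i'=\delta^{-n_i}t_i,\qquad h_i=g(t_i)^{-1/2}\,v\circ H^{-n_i}=\delta^{n_i}g(t_i)^{-1/2}\,v_{n_i}.
\]
Then $t_i'\to0$, and $h_i\to0$ uniformly near $x_0$ by Lemma \ref{local}. Fix $s\geq 0$ and put $\ep=sd^{-n_i}$. Then $\ep\log^2g(t_i)\to0$. By Lemma \ref{convex} and (\ref{borel}), for large $i$,
\[
g(t_i)\leq A(\ep,t_i)\leq g\big(t_i/(1-\ep)\big)+\ep A(1,0)\leq3g(t_i).
\]
In other words, $1\leq A_{h_i^2}(s,t_i')\leq3$.

Consider the positive currents $T_i=h_i^2S_{t_i'}$, and let $w$ be admissible. By Lemma \ref{compare}, the mean of the non-negative psh function $w_*T_i$ over any fixed large sphere eventually lies between $2^{-p}$ and $3\cdot2^p$. So a subsequence converges in $L^1_{\rm loc}$ to a bounded psh function on $\C^p$, which must be a positive constant. In particular, $w_*(dd^cT_i)\to0$.

Choose linear coordinates on $\C^k$ for which all the coordinate projections to $\C^p$ are admissible, and sum over these projections. We find that, along a subsequence, the $T_i$ have locally bounded mass and the positive currents $dd^cT_i$ tend to $0$. As
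\[
dd^cT_i\geq2\,dh_i\wedge d^ch_i\wedge S_{t_i'},
\]
the Cauchy--Schwarz inequality shows that $dT_i=2h_i\,dh_i\wedge S_{t_i'}\to0$.

Let $T$ be a limit of the $T_i$. It is a positive closed $(q,q)$-current supported in $K^-_H$. Its coordinate projections are positive constants. So $T\neq0$, and its mass in the ball of radius $r$ is $O(r^{2p})$. Hence $T$ extends to a positive closed current on $\mathbb{P}^k$, and by the Dinh--Sibony theorem it is a positive multiple of $T^-$. But $T$ vanishes near $x_0$, contrary to Lemma \ref{thick}(a).
\end{proof}

\begin{proof}[Proof of Proposition \ref{growth}]
By Lemmas \ref{convex} and \ref{global}, for $s\leq d^n+C_0$,
\[
A_{v_n^2}(s,s)\leq\delta^{-2n}\big(A_{v^2}(2sd^{-n},0)+A_{v^2}(0,2s\delta^n)\big)\leq C(1+s^2).
\]
By Lemma \ref{compare}, $G_F^-(\Phi_n(x))\leq C(1+\log^+|x|)$ for $\log|x|\leq d^n$. The same bound holds for $G_F^+\circ\Phi_n$, by (\ref{forward}). We conclude by (\ref{size}) for $F$.
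\end{proof}

\section{Proofs of Theorem \ref{main} and Theorem \ref{main'}}
\no
We need one more consequence of Theorem \ref{flat}.

\begin{lem}\label{field}
If $\xi$ is a polynomial vector field and the degrees of $(H^l)_*\xi$, $l\geq0$, are bounded, then $\xi=0$.
\end{lem}
\begin{proof}
Otherwise these fields span a non-zero finite dimensional invariant space. So we may assume that $H_*\xi=\lambda\xi$, with $\xi\neq0$ and $\lambda\neq0$. Replacing $H$ by $H^{-1}$ if necessary, we take $|\lambda|\leq1$.

View $\xi$ as a derivation, and let $Q=\xi^jx_i$ for a coordinate function $x_i$. Then $Q\circ H^n=\lambda^{-jn}\xi^j(x_i\circ H^n)$ for $n\in\mathbb{Z}$. Apply the Cauchy estimates on a ball containing $D(1,1)$. For $h=\log^+|Q|$ and $n\geq1$, we get
\[
M_h(d^n,0)\leq Cd^n+C_jn,\qquad M_h(0,\delta^n)\leq C\delta^n+C_jn,
\]
with $C$ independent of $j$. By Lemma \ref{convex}, $M_h(s,s)\leq C's+o(s)$, with $C'$ independent of $j$. So $\deg Q\leq C'$.

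Hence $\xi$ is complete, and its flow $e^{\tau\xi}$ consists of polynomial maps of degree at most $C'$. From $H^n\circ e^{\tau\xi}=e^{\lambda^n\tau\xi}\circ H^n$ we obtain $G^+\circ e^{\tau\xi}\leq C'G^+$ for all $\tau\in\C$. By Liouville's theorem, $G^+\circ e^{\tau\xi}=G^+$. Theorem \ref{flat}, applied to $\Psi(\tau,\zeta)=e^{\tau\xi}(z,\zeta)$ for each fixed $z\in\C^q$, shows that $\xi=0$.
\end{proof}

\no
{\it Proof of Theorem \ref{main}:} Apply Proposition \ref{growth} to $\Phi$ and to $\Phi^{-1}$. There are $n_1<n_2<\cdots$ such that $\Phi_{n_j}$ and $\Phi_{n_j}^{-1}$ converge locally uniformly. Then $f_j=\Phi_{n_j}^{-1}\circ\Phi_{n_{j+1}}$ converges to the identity. For $i\geq0$, put
\[
f_{j,i}=H^i\circ f_j\circ H^{-i}=\big(H^i\circ\Phi_{n_j}^{-1}\circ F^{-m(i)}\big)\circ\big(F^{m(i)}\circ\Phi_{n_{j+1}}\circ H^{-i}\big).
\]
Proposition \ref{growth} applies to both factors. So there are an integer $N\geq1$ and $c>0$ such that, for large $j$ and all $i\geq 0$,
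\[
|f_{j,i}(x)|\leq C(1+|x|)^N\quad\text{for }|x|\leq1/\eta_{j,i},\qquad \eta_{j,i}=\exp(-cd^{n_j+i}).
\]
Thus the $f_{j,i}$ are locally uniformly bounded as $j\to\infty$. By the Cauchy estimates, on each fixed ball $f_{j,i}$ differs by $O(\eta_{j,i})$ from a polynomial map of degree at most $N$.

We claim that $f_j=\id$ for some $j$. Suppose not. Let $\ep_{j,i}$ be the supremum of $|f_{j,i}-\id|$ on a fixed ball containing $K$. If $\ep_{j,i}\leq\eta_{j,i}^{1/2}$ for all $i$, then for $x\in K$ the forward orbits of $x$ and $f_j(x)$ are bounded, and their distance at time $i$ is at most $\eta_{j,i}^{1/2}$. Since $H^{-1}$ is Lipschitz on bounded sets,
\[
|f_j(x)-x|\leq C^i\eta_{j,i}^{1/2}\to0\quad\text{as }i\to\infty.
\]
As $K$ is not pluripolar, this would force $f_j=\id$.

So there is a least $i=i_j$ with $\ep_{j,i}>\eta_{j,i}^{1/2}$. Write $g_j=f_{j,i_j}$ and $\ep_j=\ep_{j,i_j}$. Then $g_j\to\id$. This is clear along the indices with $i_j=0$. Along the others, $f_{j,i_j-1}\to\id$ by minimality and Vitali's theorem, and we conjugate by $H$.

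Since $\eta_{j,i_j}/\ep_j\to0$, a subsequence of $(g_j-\id)/\ep_j$ converges to a non-zero polynomial vector field $\xi$ of degree at most $N$. For each $l\geq0$, the maps $(f_{j,i_j+l}-\id)/\ep_j$ then converge to $(H^l)_*\xi$. For the same reason, this limit has degree at most $N$. This contradicts Lemma \ref{field} and proves the claim.

The identity $\Phi_{n_j}=\Phi_{n_{j+1}}$ reads $F^m\circ\Phi=\Phi\circ H^n$, with $n=n_{j+1}-n_j\geq1$ and $m=m(n_{j+1})-m(n_j)$. Fix $x\in I_H^+$ and apply (\ref{forward}) for $\Phi_0=\Phi$ at the points $H^{-ln}(x)$, $l\geq0$. It shows that $(d^n/d_F^m)^l$ is bounded away from $0$ and $\infty$. So $d_F^m=d^n$. Finally, $\Phi=F^{lm}\circ\Phi\circ H^{-ln}$ for all $l$. By Proposition \ref{growth}, $\Phi$ has polynomial growth on all of $\C^k$. Hence $\Phi$ is polynomial, and by symmetry so is $\Phi^{-1}$. \qed

\medskip
\no
{\it Proof of Theorem \ref{main'}:} If $p=1$, then $G_H^+$ is pluriharmonic on $I_H^+$. So $|x|^2-\log G_H^+$ is a strictly psh exhaustion, and $I_H^+$ is Stein.

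Let $p\geq2$. By (\ref{size}), $K_H^+\subset\{|w|\leq C(1+|z|)\}$. So each slice of $K_H^+$ by a plane $\{z=\text{const}\}$ is compact. Its complement in the plane is connected, by the maximum principle for $G_H^+$. By Hartogs' theorem, a holomorphic function on $I_H^+$ extends across each slice. The extension is given by the Bochner--Martinelli integral over a large sphere, so it is holomorphic on $\C^k$. In particular, $I_H^+$ is not Stein.

Now let $\Phi:I_H^+\to I_F^+$ be a biholomorphism, with $I_H^+$ not Stein. Then $p\geq2$ and $p_F\geq2$. So $\Phi$ and $\Phi^{-1}$ extend to entire maps, which are mutually inverse by the identity theorem, and Theorem \ref{main} applies. Conversely, an automorphism of $\C^k$ conjugating positive iterates of $H$ and $F$ matches their bounded forward orbits. It therefore maps $I_H^+$ onto $I_F^+$.

When $F=H$, the equality of degrees gives $m=n$. It remains to prove countability. Fix $n$ and $N$, and consider the automorphisms $f$ commuting with $H^n$ such that $\deg f^{\pm1}\leq N$. Suppose that such maps $f_j\neq f$ converge to such a map $f$. Normalizing $f^{-1}\circ f_j-\id$ and passing to a limit, we obtain a non-zero polynomial vector field invariant under $H^n$, contrary to Lemma \ref{field}. So these automorphisms form a discrete, hence countable, subset of a finite dimensional space. \qed

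\medskip
\no
In the Stein case, the arguments above apply only to those biholomorphisms which extend to automorphisms of $\C^k$. They leave the following question open.

\medskip
\no
{\it Question:} Let $H$ and $F$ be H\'{e}non--Sibony maps of $\C^k$, $k\geq3$, whose escaping sets are Stein and biholomorphic. Must $H$ and $F$ have polynomially conjugate positive iterates?

\end{document}
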